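# BRS Cohomology of Multilocal Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hori's bilocal particle has an $sp(2)$ gauge symmetry, and its BRS cohomology on polynomial wave functions is nontrivial only in two or four dimensions. We solve the model with $2n$ points and gauge algebra $sp(2n)$, for every $n$ and every signature $(p,q)$, $p\ge q$, on rapidly decreasing wave functions. The cohomology is nontrivial if and only if $p+q$ is even and either $p\le 2n+2$ or $q\ge 2n$. The same condition is necessary on all the usual function spaces. We determine the multiplicity of every representation of $O(p)\times O(q)$ at every ghost number. In Minkowski space time the critical dimensions are $2,4,\dots,2n+2$, and the physical states are tensors with a rectangular Young diagram.

## 1. Introduction

Few models restrict the dimension of the space time in which they live. Besides the strings, one example is the bilocal particle of Hori [1]. Its constraints form $sp(2)$, and its BRS cohomology was found to consist of a vector for $D=2$, a scalar for $D=4$, and nothing otherwise.

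Two questions remain. The first concerns the wave functions. At fixed momentum those of ref. [1] are polynomials in the relative coordinate, so they are not square integrable, contrary to what is asserted there. The algebraic calculation is unaffected, but it does not tell us whether the restriction on $D$ holds for normalizable states. The second question is raised at the end of ref. [1]: adding more points enlarges the gauge algebra to a symplectic algebra of higher rank, whose cohomology was not computed.

We answer both for the action
$$I=\int d\tau\Big[\tfrac12 (V^{-1})_{AB}\,\dot z^A\!\cdot\dot z^B+e\sum_{i=1}^n(a_i\cdot\dot x_i-x_i\cdot\dot a_i)\Big].\tag{1.1}$$
Here $z^A=(x_1,\dots,x_n,a_1,\dots,a_n)$ are $2n$ points and $V^{AB}$ is a symmetric matrix of einbeins. The metric has $p$ positive and $q$ negative directions, with $p\ge q$ and $D=p+q$. For $n=1$ the constraints are those of ref. [1].

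Our main result is that the BRS cohomology on Schwartz functions is nontrivial exactly when
$$D\ \text{is even},\qquad\text{and}\qquad p\le 2n+2\ \text{ or }\ q\ge 2n,\tag{1.2}$$
together with a product formula for all multiplicities. The result of ref. [1] is recovered from the case $n=1$, $q=0$.

Hori later studied a complex particle, on whose states only two of the three constraints are imposed [2]. That is a different quantization. The work closest to ours concerns Howe duality for $Sp(2n,\mathbb R)\times O(p,q)$ [3].

- The solutions of the constraints at ghost number zero correspond to the theta lift of the trivial representation. For $q\ge 2n$ this lift was described by Zhu and Huang [4].
- For $q=0$ the relative cohomology follows from refs. [3] and [5].
- Bergeron, Millson and Ralston [6] studied the cohomology of the other member of the pair, $so(p,q)$.
- Geng and Xue [7] proved that the higher theta lifts are Casselman–Wallach representations, and Geng and Wu [8] studied them for the general linear pairs.

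To our knowledge the $sp(2n)$ cohomology has not been computed for general $(n,p,q)$.

In section 2 we quantize the model and collect the known results that we use. In section 3 we compute the cohomology. Section 4 treats the free field theory in Minkowski space time, and section 5 gives outlooks. The Appendix contains the passage from Hermite functions to Schwartz functions.

## 2. Quantization

The Hamiltonian of (1.1) is $\frac12V^{AB}\pi_A\cdot\pi_B$, where $\pi_A$ becomes $(-i\partial_{x_i}-ea_i,\ -i\partial_{a_i}+ex_i)$ in the quantum theory. The constraints are the symmetrized products $\pi_A\cdot\pi_B$. Put
$$\Psi(x,a)=\int d^{nD}k\;e^{i\sum_j(k_j-ea_j)\cdot x_j}\,\psi(k,y),\qquad y_j=a_j-\frac{k_j}{2e}.$$
This transformation preserves the Schwartz space and is unitary up to a constant. It turns $\pi_A$ into $(-2ey_i,-i\partial_i)$, where $\partial_i=\partial/\partial y_i$. The constraints therefore become
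$$y_i\cdot y_j,\qquad \partial_i\cdot\partial_j,\qquad y_i\cdot\partial_j+\tfrac D2\delta_{ij}.\tag{2.1}$$
They span $\mathfrak g=sp(2n,\mathbb C)$. The momenta $k$ are spectators, and we suppress them. If $X_a$ is a basis of $\mathfrak g$ and $\iota_a=\partial/\partial c^a$, the BRS operator is
$$Q=c^aX_a-\tfrac12f_{ab}^{\,c}\,c^ac^b\iota_c .$$
Its cohomology on a space $\mathcal F$ of wave functions is the Lie algebra cohomology $H(\mathfrak g;\mathcal F)$, graded by the ghost number.

By a *function space* we mean a complete locally convex space, continuously included in the distributions on $\mathbb R^{nD}$, with two properties: differential operators with polynomial coefficients act continuously, and $K'=O(p)\times O(q)$ acts smoothly. Examples are $C_c^\infty$, the Schwartz space $\mathcal S$, $C^\infty$, the tempered distributions $\mathcal S'$, and the space of all distributions. The basis of ref. [1] spans the polynomials in $y$, which we denote by $\mathcal P$.

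**Oscillators.** Write $\mathfrak g=\mathfrak p_-\oplus\mathfrak k\oplus\mathfrak p_+$ and $\mathfrak p=\mathfrak p_+\oplus\mathfrak p_-$. Here $\mathfrak k=gl(n)$ preserves the oscillator level, and $\mathfrak p_\pm$ raise and lower it in a positive direction. For $r$ positive directions the Hermite functions form the Fock module $\mathcal P_r=\mathbb C[\zeta_1,\dots,\zeta_n]$, $\zeta_i\in\mathbb C^r$. On it $\mathfrak p_+,\mathfrak p_-,\mathfrak k$ act by the three families (2.1), with $y,D$ replaced by $\zeta,r$. In particular $\mathcal P\cong\mathcal P_D$, by a Wick rotation.

Call a partition $\lambda$ *$r$-admissible* if it has at most $n$ rows and its first two columns satisfy $\lambda_1'+\lambda_2'\le r$. Let $[\lambda]$ be the corresponding representation of $O(r)$ on traceless tensors. By ref. [3],
$$\mathcal P_r=\bigoplus_{\lambda\ r\text{-admissible}}[\lambda]\otimes L_r(\lambda),$$
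where $L_r(\lambda)$ is an irreducible unitary lowest weight module.

For a set $S=\{s_1>\dots>s_n\}\subset\frac r2+\mathbb Z$, let $E_S$ be the $\mathfrak k$-module with highest weight $(s_i+i)_i$. The lowest $\mathfrak k$-type of $L_r(\lambda)$ is $E_S$ with
$$S=S_r(\lambda)=\{\lambda_i+\tfrac r2-i:\ 1\le i\le n\}.$$
The center of $U(\mathfrak g)$ has generators $z_1,\dots,z_n$ which act on $L_r(\lambda)$ by $z_j=\sum_{s\in S}s^{2j}$.

Negative directions carry the complex conjugate module. The Hermite functions in signature $(p,q)$ thus form
$$\bigoplus_{\lambda,\mu}\ [\lambda]\otimes[\mu]\otimes L_p(\lambda)\otimes\overline{L_q(\mu)}.\tag{2.2}$$

**Classes of sets.** Put $\mathbb L=\frac r2+\mathbb Z$ and $b_r=n-\frac r2$. An $n$-element set $S\subset\mathbb L$ is *$r$-allowed* if

- $\min S\ge-b_r$, and
- $S$ contains at least one of $\pm s$ for every $s\in\mathbb L$ with $0<s\le b_r$.

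An element $s\in S$ is *$r$-free* if $0<|s|\le b_r$ and $-s\notin S$. Let $u_1<\dots<u_f$ be the absolute values of the free elements. Put $\epsilon=1$ if $0\in\mathbb L\setminus S$, and $\epsilon=0$ otherwise. Define
$$m_r(S)=\max(f-1+\epsilon,\,0),\qquad i_r(S)=\sum_{j:\ u_j\in S}(j-1+\epsilon).$$

The *$r$-class* of $S$ consists of the sets obtained by changing signs of free elements, the number of changes being even if $\epsilon=0$. On a class $\Sigma$ the number $m=m_r$ is constant, and
$$\sum_{S\in\Sigma}t^{\,i_r(S)}=\prod_{j=1}^m(1+t^j).\tag{2.3}$$
So each class has exactly one member with $i_r=0$. These members are the sets $S_r(\lambda)$ with $\lambda$ $r$-admissible. We write $\Sigma_r(\lambda)$ for the class of $S_r(\lambda)$.

We use the following result of Enright [9], in the form given by Sam, Snowden and Weyman [10, §4]:
$$H_i(\mathfrak p_+;L_r(\lambda))=\bigoplus_{S\in\Sigma_r(\lambda),\ i_r(S)=i}E_S.\tag{2.4}$$

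In ref. [10] it is stated as follows. To a partition $\alpha$ with at most $n$ rows attach the sequence $x_j=\alpha_j'+1-j-\frac r2$, $j\ge1$. Then $E_{S_r(\alpha)}$ occurs in degree $i$, once, exactly when an element of length $i$ of the Weyl group $D_\infty$ carries this sequence to that of $\lambda$.

To obtain (2.4), note that $\{-x_j\}$ is the complement of $S=S_r(\alpha)$ in $\mathbb L\cap[-b_r,\infty)$. The $|x_j|$ are distinct exactly when $S$ is allowed. The Weyl group orbits are then our classes, and the length is $\#\{j<l:\ x_j+x_l>0\}=i_r(S)$.

## 3. BRS cohomology

Define
$$\Pi_m(t)=\prod_{j=1}^m(1+t^{4j-1})\prod_{j=m+1}^n(1+t^{2j-1}).$$

**Theorem 1.** *If (1.2) fails, the BRS cohomology vanishes on every function space. If (1.2) holds, it is nonzero on $\mathcal S$ and on $\mathcal S'$.*

**Theorem 2.** *Let $D$ be even. The representations of $K'$ that occur in $H(\mathfrak g;\mathcal S)$ are the $[\lambda]\otimes[\mu]$, with $\lambda$ $p$-admissible and $\mu$ $q$-admissible, for which $S=S_p(\lambda)$ belongs to $\Sigma_q(\mu)$. Put*
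$$m=m_p(S),\quad m'=m_q(S),\quad N=\tfrac12m(m+1),\quad N'=\tfrac12m'(m'+1).$$
*The multiplicity at ghost number $g$ is the coefficient of $t^g$ in*
$$t^{\,n(n+1)-N-N'}\,\Pi_m(t).\tag{3.1}$$
*The same holds for the Hermite functions. For $\mathcal S'$ the same representations occur, with (3.1) replaced by $t^{N'-N}\Pi_m(t)$.*

The proof has six steps.

**(1) Vanishing.** Write $X_a=X_a^++X_a^-$, where the two terms act on the positive and on the negative directions. This defines $z_j^+$ and $z_j^-$.

For every $u\in U(\mathfrak g)$, the element $u\otimes1-1\otimes\check u$ lies in the left ideal generated by the diagonal $\mathfrak g$, where $\check u$ is the antipode. Also $\check z_j=z_j$, because $-1$ belongs to the Weyl group. Hence $z_j^+-z_j^-=w^aX_a$ for some differential operators $w^a$. By complete reducibility of the adjoint action we may choose them so that $[X_b,w^a]=-f_{bc}^{\,a}w^c$. Since $\{Q,\iota_c\}=X_c-f_{cb}^{\,a}c^b\iota_a$, the ghost terms cancel in
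$$\{Q,w^a\iota_a\}=w^aX_a=z_j^+-z_j^-.\tag{3.2}$$
The $z_j^\pm$ commute with $Q$, so $Z=\sum_j(z_j^+-z_j^-)^2$ is $Q$-exact.

On the $[\lambda]\otimes[\mu]$ component, $Z$ is a number in $16^{-n}\mathbb Z$. It is zero exactly when $S_p(\lambda)$ and $S_q(\mu)$ have the same multiset of absolute values. This follows from (2.2) for Hermite functions, and by density for all distributions.

In a function space the expansion into $K'$-types converges absolutely, so bounded functions of the type act continuously. Thus $Z$ is invertible on the sum of the components where it is nonzero, and that sum has no cohomology.

If $D$ is odd, one of the two sets consists of integers and the other of half-odd integers, so $Z$ is never zero. Now let $D$ be even, and let $s_0\in\{\frac12,1\}$ be the least positive element of $\mathbb L$. If $q<2n$, then $s_0\le b_q$, and $S_q(\mu)$ contains $s_0$ or $-s_0$. If also $p>2n+2$, every element of $S_p(\lambda)$ exceeds $1$. Again $Z$ is never zero. This proves the first half of Theorem 1.

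For $q\le1$ there are at most two choices of $\mu$. In that case the whole cohomology, on any function space, lies in finitely many $K'$-types.

**(2) The relative cohomology.** Let $D$ be even, and put
$$L=L_p(\lambda),\quad L'=L_q(\mu),\quad \Sigma=\Sigma_p(\lambda),\quad \Sigma'=\Sigma_q(\mu),\quad M=L\otimes\bar L'.$$

Suppose $S\in\Sigma\cap\Sigma'$. Every $p$-free element of $S$ is $q$-free. The other $q$-free elements satisfy $|s|>b_p$, so they are positive and are the largest in absolute value. It follows that
$$\Sigma\subset\Sigma',\qquad i_q-i_p=N'-N=:\nu\quad\text{on all of }\Sigma.\tag{3.3}$$

Let $\mathrm{Hom}(L,L')$ denote the $\mathfrak k$-finite part of $M^*$. The relative complex
$$C(L,L')=(\wedge\mathfrak p^*\otimes\mathrm{Hom}(L,L'))^{\mathfrak k}$$
is dual to the chain complex
$$\big((\wedge\mathfrak p_+\otimes L)\otimes(\wedge\mathfrak p_-\otimes\bar L')\big)^{\mathfrak k}.$$

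Filter the chain complex by the eigenvalue of $1\in gl(n)$ on the first factor. The filtration is exhaustive and bounded below. The terms of the boundary in which $\mathfrak p_+$ acts on $L$, or $\mathfrak p_-$ on $\bar L'$, preserve this eigenvalue. The other terms lower it.

By (2.4), the first page of the spectral sequence has one line for each $S\in\Sigma\cap\Sigma'$, in degree $i_p(S)+i_q(S)$. If the intersection is empty, the cohomology vanishes. Otherwise, by (3.3), all these degrees have the parity of $\nu$, and the sequence degenerates. By (2.3),
$$\sum_jt^j\dim H^j(C(L,L'))=t^{\nu}\prod_{j=1}^m(1+t^{2j}).\tag{3.4}$$
This kind of parity argument is familiar from category $\mathcal O$ [11]. It also applies to the pairs $(L,L)$ and $(L',L')$, with $\nu=0$.

From now on we assume $\Sigma\subset\Sigma'$. Formula (3.4) does not yet determine the BRS cohomology, because the ghosts of $\mathfrak k$ have been omitted. To restore them we must know how the Chern classes act.

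**(3) A deformation of the relative complex.** We use Parthasarathy's Dirac operator [12]. Its relation to $\mathfrak p_+$-homology and to relative cohomology is developed in refs. [13, 14].

Let $X_\alpha$ be an orthonormal basis of $\mathfrak p_+$, and put $\Xi=\wedge\mathfrak p_+\otimes\det^{-(n+1)/2}$. The exterior multiplications $\varepsilon_\alpha$ and the contractions $\iota_\alpha$ generate the Clifford algebra $Cl=\mathrm{End}\,\Xi$. Its associated graded algebra is $\wedge\mathfrak p^*$. On $L\otimes\Xi$, and likewise on $L'\otimes\Xi$, set
$$\mathsf D=\sum_\alpha(X_\alpha\otimes\iota_\alpha+X_\alpha^\dagger\otimes\varepsilon_\alpha).$$
This is the Koszul boundary plus its adjoint. Each $\mathfrak k$-isotypic component is finite dimensional, so (2.4) gives
$$\ker\mathsf D=\bigoplus_{S\in\Sigma}E_S\otimes{\det}^{-(n+1)/2}.$$

Identify the center of $U(\mathfrak k)$ with the ring $R=\mathbb C[e_1,\dots,e_n]$ of symmetric polynomials, where $e_j$ is elementary of degree $j$. The infinitesimal character of the summand labelled by $S$ is $S$ itself, so $R$ acts on it by evaluation at $S$.

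Parthasarathy's formula says that $\mathsf D^2$ is a constant multiple of $(e_1^2-2e_2)-z_1$, where $z_1$ acts on the first factor. Since $z_1$ has the same value on $L$ and on $L'$, the operator $\mathsf D^2$ is the same element of $R$ for both. Hence
$$\delta T=\mathsf DT-(-1)^{T}\,T\mathsf D$$
is a differential on the $\mathbb Z_2$-graded space
$$\mathcal C(L,L')=\mathrm{Hom}_{\mathfrak k}(L\otimes\Xi,L'\otimes\Xi)=(\mathrm{Hom}(L,L')\otimes Cl)^{\mathfrak k}.$$
We describe its cohomology $\mathcal H(L,L')$ in two ways.

First, $\mathcal C$ is a product over $\mathfrak k$-types. Where $\mathsf D^2=\kappa\ne0$, the map $T\mapsto\mathsf DT/2\kappa$ is a contracting homotopy. Where $\mathsf D^2=0$, self-adjointness gives $\mathsf D=0$. Therefore
$$\mathcal H(L,L')=\bigoplus_{S\in\Sigma}\mathbb C_S,\tag{3.5}$$
where $R$ acts on the line $\mathbb C_S$ by evaluation at $S$.

Second, let $F_j$ be the finite filtration of $\mathcal C$ by Clifford degree. The operator $\delta$ raises this degree by at most one. Its leading term is
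$$A\otimes\omega\mapsto\sum_\alpha\big([X_\alpha,A]\otimes\iota_\alpha\wedge\omega+[X_\alpha^\dagger,A]\otimes\varepsilon_\alpha\wedge\omega\big),$$
which is the differential of $C(L,L')$. The later differentials of the spectral sequence are odd, so they vanish by (3.4). Thus
$$F_j\mathcal H/F_{j-1}\mathcal H=H^j(C(L,L')).\tag{3.6}$$

An element $Y\in\mathfrak k$ acts on $\Xi$ by a quadratic element of $Cl$. Its leading term is a fixed multiple of the curvature form $\langle Y,[\cdot,\cdot]\rangle$. Hence $e_j$ raises the filtration by $2j$. On (3.6) it acts as multiplication by the Chern form $\chi_j\in(\wedge^{2j}\mathfrak p^*)^{\mathfrak k}$, suitably normalized.

**(4) The action of the Chern classes.** Let $I_m\subset R$ be the ideal generated by
$$\sum_i(-1)^ie_ie_{2j-i}\quad(1\le j\le m),\qquad e_j\quad(m<j\le n).\tag{3.7}$$
The first generators are, up to sign, the elementary symmetric functions of the squares. The $n$ polynomials (3.7) therefore vanish together only at the origin, and form a regular sequence. So $R/I_m$ has Hilbert series $\prod_{j\le m}(1+t^j)$, and its socle is the line in degree $N$. It is the cohomology ring of a Lagrangian Grassmannian; compare ref. [15].

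The ring $R$ separates the points of $\Sigma$. Filter the functions on $\Sigma$ by the least degree of a representative in $R$.

**Lemma 1.** *The associated graded ring is $R/I_m$. The indicator function $1_S$ of each point has degree exactly $N$.*

*Proof.* The elements of $S$ that are not free do not depend on $S\in\Sigma$. Define $\tilde e_j\in R$ by
$$\sum_j\tilde e_jt^j=\Big(\sum_je_jt^j\Big)\Big/\prod_{s\text{ not free}}(1+st).$$
Then $\tilde e_j$ equals $e_j$ up to terms of lower degree. On $\Sigma$ it is the $j$-th elementary symmetric function of the free elements.

These elements vary only in sign, and their product is constant if $\epsilon=0$. So the expressions (3.7), formed with $\tilde e_j$, are constant on $\Sigma$. The associated graded ring is therefore a quotient of $R/I_m$. Both rings have dimension $2^m$, so they are equal.

Finally, $e_j1_S=e_j(S)1_S$ for every $j$. Hence the leading term of $1_S$ lies in the socle. ∎

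By (3.5), $\mathcal H(L,L)$ is the ring of functions on $\Sigma$. The functions of degree at most $j$ lie in $F_{2j}$. By Lemma 1, (3.4) and (3.6), the two spaces have the same dimension, so they coincide. The same holds for $L'$ and $\Sigma'$.

**Lemma 2.** *As a graded $R$-module, $H(C(L,L'))$ is $R/I_m$, generated by a class of degree $\nu$.*

*Proof.* Let $v$ span the line $F_\nu\mathcal H(L,L')$, and represent it by a cocycle $T\in F_\nu$. We claim that every component $v_S$ in (3.5) is nonzero.

The adjoint $T^\dagger$, taken on each $\mathfrak k$-type, is a cocycle of Clifford degree at most $\nu$. So $TT^\dagger$ defines an element of $F_{2\nu}\mathcal H(L',L')$, that is, a function $\phi$ on $\Sigma'$ of degree at most $\nu$. It equals $|v_S|^2$ on $\Sigma$ and vanishes elsewhere.

Suppose that $v_{S_0}\ne0$ and $v_{S_1}=0$, with $S_0,S_1\in\Sigma$. The top degree of $R/I_m$ is one dimensional. By Lemma 1, some combination $1_{S_0}-\kappa1_{S_1}$ on $\Sigma$ is then represented by a polynomial $h$ of degree less than $N$. On $\Sigma'$, the product $h\phi$ is a nonzero multiple of $1_{S_0}$, and its degree is less than $N+\nu=N'$. This contradicts Lemma 1 for $\Sigma'$, and proves the claim.

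Multiplication by $v$ is therefore a bijection from the functions on $\Sigma$ onto $\mathcal H(L,L')$. It sends the functions of degree at most $j$ into $F_{\nu+2j}$, and by (3.4) onto it. The lemma follows from (3.6). ∎

**(5) The remaining ghosts.** We use Chevalley's theorem [16]. Let $\eta_j$ be odd generators of degree $2j-1$ with $d\eta_j=\chi_j$. Sending them to the Chern–Simons cochains gives a quasi-isomorphism
$$C(\mathfrak g,\mathfrak k;B)\otimes\wedge(\eta_1,\dots,\eta_n)\longrightarrow C(\mathfrak g;B).\tag{3.8}$$
This holds if $B$ is a sum or a product of finite dimensional simple $\mathfrak k$-modules, or a complete smooth representation of $U(n)$. In each case only the $\mathfrak k$-invariants contribute to the $\mathfrak k$-cohomology.

Filter the left side by the number of $\eta$'s. For $B=\mathrm{Hom}(L,L)$, the second page is the Koszul homology $\mathrm{Tor}^R(R/I_m,\mathbb C)$. Since (3.7) is a regular sequence, this is an exterior algebra [17]. It has one generator, linear in the $\eta$'s, for each relation, and a relation of degree $l$ gives a generator of ghost number $2l-1$. Its Poincaré polynomial is therefore $\Pi_m(t)$.

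The spectral sequence is multiplicative. Its later differentials lower the number of $\eta$'s by at least two, so they vanish on the generators, and hence everywhere.

The spectral sequence for $\mathrm{Hom}(L,L')$ is a module over this one. By Lemma 2, its second page is free on the class of $v$, which contains no $\eta$. It too degenerates, and
$$\sum_gt^g\dim H^g(\mathfrak g;M^*)=t^{\nu}\,\Pi_m(t).\tag{3.9}$$
If $\Sigma\cap\Sigma'$ is empty, step (2) and (3.8) give zero instead.

**(6) Conclusion.** Let $M^\infty$ be the multiplicity space of $[\lambda]\otimes[\mu]$ in $\mathcal S$. Its dual $(M^\infty)'$ is the multiplicity space in $\mathcal S'$. The Appendix shows that the restriction $(M^\infty)'\to M^*$ is an isomorphism on relative cohomology. By (3.8) it is one on BRS cohomology. This proves Theorem 2 for $\mathcal S'$.

Integration over the ghosts identifies the complex of $(M^\infty)'$ with the dual of the complex of $M^\infty$, with ghost number $g$ replaced by $2n^2+n-g$. These are complexes of nuclear Fréchet spaces and their duals, and the dual complex has finite dimensional cohomology. By the open mapping and closed range theorems, all differentials have closed range and the two cohomologies are dual. For $M$ and $M^*$ the duality is algebraic. Since $\Pi_m$ is palindromic of degree $n^2+2N$, (3.9) gives (3.1).

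For the second half of Theorem 1, it suffices by (3.3) to find a set that is both $p$-allowed and $q$-allowed. If $q\ge2n$, any set with $\min S\ge\frac p2-n$ will do. If $p\le2n+2$, take $\{s_0,s_0+1,\dots,s_0+n-1\}$. This completes the proof of both theorems. ∎

## 4. Field theory

The free field equation is $Q\Psi=0$, with gauge transformations $\Psi\to\Psi+Q\Lambda$. Its solutions modulo gauge are the BRS cohomology. We now describe them in Minkowski space time, $q=1$.

**Corollary.** *On each of $\mathcal S'$, $\mathcal P$ and $\mathcal S$, the cohomology is nonzero exactly when $D=2d$ with $1\le d\le n+1$. Put $m=\max(n-d,0)$. Let $W$ be the space of traceless tensors whose Young diagram has $d$ rows of length $n+1-d$. As a module for the Lorentz algebra, the whole cohomology is*
$$t^{\,\frac12n(n+1)-\frac12m(m+1)+\sigma n}\;\Pi_m(t)\;W,$$
*where $\sigma=-1,0,+1$ for $\mathcal S',\mathcal P,\mathcal S$ respectively.*

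*Proof.* Put $l=n+1-d$.

For $\mathcal P$, apply Theorem 2 to the Hermite functions in signature $(D,0)$. A $0$-allowed set contains exactly one of each of $\pm1,\dots,\pm n$, so $m'=n$. For $d\le n+1$, those which are also $D$-allowed form one class. It has $\lambda=(l^d)$ and the stated $m$.

For $\mathcal S$ and $\mathcal S'$, step (1) shows that finitely many $K'$-types carry the whole cohomology. A $1$-allowed set contains exactly one of each of $\pm\frac12,\dots,\pm(n-\frac12)$, so $m'=n-1$. For $d=n+1$ only one such set is $p$-allowed, and it has $\lambda=\emptyset$. For $d\le n$ there are two $p$-classes, with $\lambda=(l^{d-1})$ and $\lambda=(l^{d-1},1)$, and both have $m=n-d$. Each restricts to the representation $(l^{d-1})$ of $so(2d-1)$.

Let $2\le d\le n$. By the branching rule, the only irreducible finite dimensional $so(2d)$-modules containing no other $so(2d-1)$-type have highest weights $(l,\dots,l,\pm l)$. A spatial reflection exchanges these two, and their sum is $W$.

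For $d=1$ we use the identity
$$z_1-\sum_{i=1}^ni^2=C_r+\frac{nr}4(r-2n-2)\qquad\text{on }\mathcal P_r,\tag{4.1}$$
where $C_r=\sum_i\lambda_i(\lambda_i+r-2i)$ is the Casimir operator of $so(r)$. This is an identity of differential operators, so it holds in every signature. Its left side is the Casimir operator of $\mathfrak g$, which acts as zero on cohomology. For $r=D=2$ the boost therefore has eigenvalues $\pm n$. A reflection exchanges them, and we again obtain $W$. ∎

Equations (3.2) and (4.1) give a short explanation of the upper critical dimension. For the Casimir operator $J^2$ of the spatial rotations they yield
$$J^2-\frac n4(D-2)(2n+2-D)=\{Q,w^a\iota_a\}.$$
Since $J^2\ge0$, there can be no cohomology when $D>2n+2$.

The first two cases on $\mathcal S$ are as follows.

| $n$ | $D$ | $W$ | Ghost numbers |
|---|---|---|---|
| 1 | 2 | vector | $t^2(1+t)$ |
| 1 | 4 | scalar | $t^2(1+t)$ |
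| 2 | 2 | symmetric traceless, rank two | $t^4(1+t^3)^2$ |
| 2 | 4 | two-form | $t^5(1+t)(1+t^3)$ |
| 2 | 6 | scalar | $t^5(1+t)(1+t^3)$ |

Thus the dimensions and spins found in ref. [1] do hold for square integrable wave functions of rapid decrease, but at ghost numbers $2,3$ instead of $1,2$. On $\mathcal S'$ they occur at ghost numbers $0,1$. For $n=1$ and $D=4$, the state of ghost number zero is the Pauli–Jordan distribution $\mathrm{sgn}(y^0)\,\delta(y\cdot y)$, which all three constraints annihilate.

## 5. Outlooks

The restriction on the dimension persists for normalizable states and for any even number of points, and condition (1.2) is sharp. It disappears, apart from the parity of $D$, exactly when there are at least $2n$ time directions.

The bilocal model has only a scalar in four dimensions. For general $n$ the four dimensional states form the Lorentz representation $(n-1,0)\oplus(0,n-1)$, which is the tensor type of the field strength of a gauge field of spin $n-1$. The constraints impose no equation on $k$, however, so this alone does not give a gauge field theory. Nor does any $n$ select $D=4$ uniquely.

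Our calculation also determines the higher theta lifts $H_i(\mathfrak g,U(n);\mathcal S)$ of the trivial representation as $K'$-modules. By (3.4) and the Appendix, the multiplicity of $[\lambda]\otimes[\mu]$ is the coefficient of $t^i$ in $t^{N'-N}\prod_{j\le m}(1+t^{2j})$ when $S_p(\lambda)\in\Sigma_q(\mu)$, and zero otherwise. For $q\ge2$ we have found the $K'$-types of these lifts and of the BRS cohomology, but not their composition series under $O(p,q)$. The supersymmetric extension suggested in ref. [1] also remains open.

## Appendix

We prove the comparison used in step (6). It is analogous to Casselman's comparison theorem for nilradicals [18], but we give a direct proof.

Let $G$ be the metaplectic group and $K$ its maximal compact subgroup. Let $\mathcal O$ be the category of finitely generated $(\mathfrak g,K)$-modules on which $\mathfrak p_-$ acts locally nilpotently, with weights in $(\frac p2+\mathbb Z)^n$.

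By the Casselman–Wallach theorem [19], each $V\in\mathcal O$ has a unique smooth Fréchet globalization $V^\infty$ of moderate growth. This space is nuclear, and the functor $V\mapsto V^\infty$ is exact. The Schwartz space is smooth and of moderate growth, so uniqueness gives $M^\infty=L^\infty\hat\otimes\,\bar L'^\infty$.

**Proposition.** *For $V,V'\in\mathcal O$, the restriction*
$$C\big(\mathfrak g,\mathfrak k;(V^\infty\hat\otimes\,\bar V'^\infty)'\big)\longrightarrow C\big(\mathfrak g,\mathfrak k;(V\otimes\bar V')^*\big)$$
*is a quasi-isomorphism.*

**(1) Reduction to Verma modules.** The cone of this map is an exact functor of $V$ and of $V'$, and it vanishes outside a fixed range of degrees. Every module in $\mathcal O$ is a quotient of one with a finite filtration by modules
$$\mathsf V(E)=U(\mathfrak g)\otimes_{U(\mathfrak k+\mathfrak p_-)}E,$$
with $E$ an irreducible $K$-module. The kernel again lies in $\mathcal O$. By repeated shifting of degrees in each variable, it suffices to treat $V=\mathsf V(E)$ and $V'=\mathsf V(E')$.

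**(2) Continuous functionals.** Identify $\mathfrak p_\pm$ with the symmetric matrices, and let $\mathcal B$ be the unit ball for the operator norm. A functional $\ell$ on $\mathsf V(E)$ is the same as a formal series $f(z)=\ell(e^z\,\cdot)$ with values in $E^*$, where $z\in\mathfrak p_+$. We claim that $\ell$ extends continuously to $\mathsf V(E)^\infty$ exactly when $f$ has *moderate growth*. By this we mean that $f$ converges on $\mathcal B$ and is bounded by a power of $(1-\|z\|)^{-1}$.

The group $G$ acts on holomorphic functions $\mathcal B\to E^*$ by fractional linear transformations with an automorphy factor. Both are smooth on the closure of $\mathcal B$. So $G$ acts continuously on the Hilbert space of such functions that are square integrable for Lebesgue measure. The dual Hilbert space is a globalization of $\mathsf V(E)$, and its smooth vectors form $\mathsf V(E)^\infty$.

The Casimir operator of $\mathfrak g$ acts by a scalar, so the smooth vectors are the $K$-smooth vectors [19]. The Casimir operator of $\mathfrak k$ is of order $j^2$ in degree $j$. Hence $\ell$ is continuous exactly when the $L^2$ norms of the homogeneous parts $f_j$ grow at most polynomially in $j$.

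By the mean value inequality on balls of radius of order $1/j$, the supremum and $L^2$ norms of $f_j$ agree up to a power of $j$. Cauchy's estimates now prove the claim.

The same argument applies in two variables. Functionals on $V\otimes\bar V'$ are formal series
$$f(z,w)=\ell(e^z\,\cdot\,\otimes\, e^w\,\cdot\,),\qquad z\in\mathfrak p_+,\ w\in\mathfrak p_-,$$
with values in $U=(E\otimes\bar E')^*$. The continuous functionals are those of moderate growth on $\mathcal B\times\mathcal B$.

**(3) A Poincaré lemma.** Put
$$\xi=\begin{pmatrix}0&z\\w&0\end{pmatrix}\in\mathfrak p,\qquad\rho=(1-\xi^2)^{-1/2},\qquad\gamma(\xi)=(1+\xi)\rho=\exp(\operatorname{artanh}\xi).$$
Then $\gamma$ is a $K$-equivariant holomorphic map from the convex domain $\|\xi\|<1$, which is $\mathcal B\times\mathcal B$, to $Sp(2n,\mathbb C)$.

To a relative cochain $\omega$ of degree $j$ we attach the $U$-valued formal $j$-form
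$$\tilde\omega=\omega(\theta,\dots,\theta)(g\,\cdot)\big|_{E\otimes\bar E'},\qquad\theta=-(dg\,g^{-1})_{\mathfrak p},$$
near the identity of $Sp(2n,\mathbb C)$. By the Maurer–Cartan equation, this carries the cochain differential to the exterior derivative. We pull $\tilde\omega$ back by $\gamma$, and compute the two ingredients.

First, $\gamma^{-1}=(1-\xi)\rho$ and $\rho$ is block diagonal, so
$$(d\gamma\,\gamma^{-1})_{\mathfrak p}=\rho\,d\xi\,\rho.\tag{A.1}$$

Second, with $A=(1-zw)^{-1/2}$,
$$\gamma=\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}A^{-1}&0\\wA&A^t\end{pmatrix}=\begin{pmatrix}1&0\\w&1\end{pmatrix}\begin{pmatrix}A&zA^t\\0&(A^t)^{-1}\end{pmatrix}.$$
Since $\mathfrak p_-$ annihilates $E$ and $\mathfrak p_+$ annihilates $\bar E'$, this gives
$$\ell(\gamma\,\cdot)\big|_{E\otimes\bar E'}=f(z,w)\circ\big(E(A^{-1})\otimes\bar E'(A)\big).\tag{A.2}$$

The linear maps $d\xi\mapsto\rho\,d\xi\,\rho$ and $E(A^{-1})\otimes\bar E'(A)$ are $K$-equivariant and invertible. They and their inverses are holomorphic and of moderate growth on $\|\xi\|<1$, because their entries are polynomials in those of $A^{\pm1}$ and in $(\det A)^{\pm1/2}$.

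By (A.1) and (A.2), the map $\omega\mapsto\gamma^*\tilde\omega$ identifies the algebraic complex with the de Rham complex of $K$-invariant formal $U$-valued forms on $\mathfrak p$. It identifies the continuous subcomplex with the forms of moderate growth.

The radial homotopy commutes with $K$ and preserves moderate growth. Both complexes therefore have cohomology $U^K$ in degree zero and none in higher degrees, and the restriction map is the identity on $U^K$. ∎
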